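\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Linf}{\mathrm{L}_\infty}
\newcommand{\cLinf}{\mathrm{cL}_\infty}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\newcommand{\cAinf}{\mathrm{cA}_\infty}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\cTw}{\mathrm{cTw}}
\newcommand{\Curv}{\operatorname{Curv}_\infty}
\newcommand{\Twist}{\operatorname{Twist}_\infty}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Mult}{(\Linf\downarrow\Op)}
\newcommand{\cMult}{(\cLinf\downarrow\Op)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmQ}{\mathrm{Q}}
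\newcommand{\rmR}{\mathrm{R}}

\title{Operadic twisting as an exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplante-Anfossi, Petr, and Shende classified the coalgebras for Willwacher's twisting comonad Tw, and for its curved variant cTw, in terms of operads in which the curvature is a free generator. We give short direct proofs of both classifications, for symmetric and nonsymmetric operads. The point is that a coalgebra structure is the exponential of its linear term, and that this term can be read off from the curved differential. In particular, we obtain a closed formula for every coalgebra structure.
\end{abstract}

\maketitle

\section{Introduction}

A degree zero element $\alpha$ of a complete $\Linf$ algebra determines the twisted operations
\begin{equation}\label{eq:twist}
\ell_n^\alpha := \sum_{k\geq 0}\frac{1}{k!}\,\ell_{n+k}(\alpha^k,-,\dots,-).
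\end{equation}
This is a Taylor series: it is the result of applying to $\ell_n$ the exponential of the rule $\ell_m\mapsto \ell_{m+1}(\alpha,-,\dots,-)$.

For an operad $\rmP$ under $\Linf$, Willwacher \cite{W} constructed an operad $\Tw(\rmP)$ which acts on any $\rmP$-algebra twisted by a Maurer--Cartan element. Dolgushev and Willwacher \cite{DW} showed that $\Tw$ is a comonad. A coalgebra structure $\rmP\to\Tw(\rmP)$ extends \eqref{eq:twist} to all operations of $\rmP$, in such a way that successive twists add. Laplante-Anfossi, Petr, and Shende \cite{LPS2} classified these coalgebras, along with those for a curved variant $\cTw$. The purpose of this article is to deduce both classifications from the fact that every coalgebra structure is again a Taylor series.

\subsection*{The comonad $\cTw$ as an exponential}

We write $\rmR[x]$ for the coproduct $\rmR\vee[x]$, in which an operation $x$ is freely adjoined to $\rmR$. When $x$ and $y$ have arity zero, $y\partial_x$ denotes the derivation which sends $x$ to $y$ and kills $\rmR$ and any other adjoined variables.

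\begin{definition}[{\cite[Def.~1.1]{LPS2}}]
An object of $\Curv$, or \emph{curved twisting structure}, consists of a dg operad $\rmQ$ under $\cLinf$ and a graded suboperad $\rmQ_0$ containing $\ell_n$ for $n\geq1$, such that $\rmQ=\rmQ_0[\ell_0]$ as graded operads and $d_\rmQ\nu$ has degree at most one in $\ell_0$ for all $\nu\in\rmQ_0$. Morphisms are the morphisms under $\cLinf$ which preserve the suboperads.
\end{definition}

The operad $\cTw(\rmQ)$ is obtained from $\rmQ$ by adjoining arity zero elements $\alpha$ and $\kappa=d\alpha$; see Section~\ref{sec:coactions}.

\begin{theorem}\label{thm:cTw}
The forgetful functor $\Curv\to\cMult$ is comonadic, with comonad $\cTw$. The coalgebra structure attached to $(\rmQ,\rmQ_0)$ is
\[
\exp\big([d,\alpha\partial_{\ell_0}]\big):\rmQ\longrightarrow\cTw(\rmQ).
\]
Both statements also hold for nonsymmetric operads under $\cAinf$.
\end{theorem}

\subsection*{The comonad $\Tw$ as an exponential}

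In the uncurved setting, both $\ell_0$ and $\ell_1$ are adjoined freely.

\begin{definition}[{\cite[Def.~1.4]{LPS2}}]
An object of $\Twist$, or \emph{twisting structure}, consists of a dg operad $\rmQ$ under $\cLinf$ and a graded suboperad $\rmQ_{0,0}$ containing $\ell_n$ for $n\geq2$, such that $\rmQ=\rmQ_{0,0}[\ell_0,\ell_1]$ as graded operads and, for all $\nu\in\rmQ_{0,0}$, the element $d_\rmQ\nu+[\ell_1,\nu]$ is free of $\ell_1$ and has degree at most one in $\ell_0$. Morphisms are the morphisms under $\cLinf$ which preserve the suboperads.
\end{definition}

The identification $\rmQ_{0,0}\cong\rmQ/(\ell_0,\ell_1)$ makes $\rmQ_{0,0}$ a dg operad under $\Linf$.

\begin{theorem}\label{thm:Tw}
The functor $\Twist\to\Mult$, $(\rmQ,\rmQ_{0,0})\mapsto\rmQ_{0,0}$, is comonadic, with comonad $\Tw$. The coalgebra structure attached to $(\rmQ,\rmQ_{0,0})$ is
\[
\exp(D):\rmQ_{0,0}\longrightarrow\Tw(\rmQ_{0,0}),\qquad\text{where } D\nu:=\alpha\partial_{\ell_0}(d_\rmQ\nu).
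\]
Both statements also hold for nonsymmetric operads, with $\Ainf$ and $\cAinf$ in place of $\Linf$ and $\cLinf$.
\end{theorem}

For any comonad $T$, the forgetful functor from $T$-coalgebras is comonadic with comonad $T$. So in each case it is enough to give an equivalence with the category of coalgebras which commutes with the forgetful functors. We write these equivalences down directly.

\subsection*{Relation to earlier work}

The comonadicity assertions above are Theorems 1.2 and 1.5 of \cite{LPS2}. The proof given there starts from a right adjoint to $\Curv\to\cMult$, which is constructed in \cite[Thms.~1.8, 1.9]{LPS1} by an induction on the number of $\alpha$'s and a homology computation. One then identifies the comonad and verifies Beck's criterion. To reach $\Tw$, one composes with two more adjunctions, identifies the new comonad, and verifies Beck's criterion again. We use none of these steps, and our proofs of the two theorems are independent of each other. The exponential formulas answer a question left open in \cite{LPS1,LPS2}; explicit formulas were obtained in \cite[Sec.~7]{LPS2} for operads in the image of the cobar construction.

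The ideas we use have familiar sources. Twisting is described by automorphisms in the work of Chuang and Lazarev \cite{CL} and by a gauge group action in that of Dotsenko, Shadrin, and Vallette \cite{DSV}, and $\cTw$-coalgebras are interpreted as additive actions in \cite[App.~D]{LPS2}. Lemmas~\ref{lem:exp} and~\ref{lem:slice} are operadic versions of two classical facts about actions of the additive group: such an action is the exponential of a derivation, and an action with a slice is a translation \cite[Ch.~1]{F}. The second is also a case of the fundamental theorem of Hopf modules \cite{S}. We prove both. The expression $[d,\alpha\partial_{\ell_0}]$ is modelled on Cartan's formula for the Lie derivative.

\subsection*{Conventions}

As in \cite{LPS2}, the ground field has characteristic zero, operads need not have units, and degrees are homological and shifted, so that every $\ell_n$ has degree $-1$. A \emph{graded} operad or morphism is one for which differentials are disregarded. Derivations are equivariant and obey the Koszul sign rule, and commutators are graded. An operation $m$ of arity one defines the derivation
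\[
[m,\nu]:=m\circ_1\nu-(-1)^{|m||\nu|}\textstyle\sum_i\nu\circ_i m .
\]

We treat symmetric and nonsymmetric operads together. In the nonsymmetric case $\Linf$, $\cLinf$, and $\ell_n$ stand for $\Ainf$, $\cAinf$, and $\mu_n$. For $x$ of arity zero, put
\[
\nu\{x\}:=\nu\circ_1x\quad\text{(symmetric case)},\qquad
\nu\{x\}:=\textstyle\sum_i\nu\circ_ix\quad\text{(nonsymmetric case)},
\]
and write $\nu\{x\}^k$ for the $k$-fold iterate. In both cases the twisted operations are
\begin{equation}\label{eq:taylor}
\ell_n^\alpha=\sum_{k\geq0}\frac1{k!}\,\ell_{n+k}\{\alpha\}^k,
\end{equation}
since the nonsymmetric iterate lists each set of $k$ inputs $k!$ times. In both cases $\cLinf$ is free on the $\ell_n$, $n\geq0$, with differential
\begin{equation}\label{eq:cL}
\begin{gathered}
d\ell_0=-\ell_1\{\ell_0\},\qquad d\ell_1=-\ell_1\circ_1\ell_1-\ell_2\{\ell_0\},\\
d\ell_n=d_{\Linf}\ell_n-[\ell_1,\ell_n]-\ell_{n+1}\{\ell_0\}\qquad(n\geq2).
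\end{gathered}
\end{equation}

\subsection*{Plan of the paper}

Section~\ref{sec:coactions} recalls the two comonads and shows that their coalgebra structures are exponentials. Theorem~\ref{thm:cTw} is proved in Section~\ref{sec:cTw} and Theorem~\ref{thm:Tw} in Section~\ref{sec:Tw}. In Section~\ref{sec:examples} we read off the right adjoints and give examples.

\section{Tw, cTw, and coactions}\label{sec:coactions}

Let $\rmR$ be a graded operad and $V$ a finite set of homogeneous variables of arity zero. The operad $\rmR[V]$ is graded by the number of variables in an expression, which we call its \emph{weight}, and $\rmR[[V]]$ denotes the completion. Morphisms and derivations on completions are taken to be continuous, so they are determined by their values on $\rmR$ and $V$. Unless we say otherwise, a derivation given on $\rmR$ is extended by zero on adjoined variables, and a morphism is extended by the identity.

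We will use Euler's identity. If $x,y$ are distinct variables of arity zero and $w\in\rmR[x]$ has degree $k$ in $x$, then
\begin{equation}\label{eq:euler}
(x\partial_y)(y\partial_x)w=kw.
\end{equation}
Indeed, on $\rmR[x]$ this composite agrees with $[x\partial_y,y\partial_x]$, a derivation which kills $\rmR$ and sends $x$ to $x$. In particular $y\partial_x$ is injective on such elements when $k\geq1$.

\subsection{The comonads}

Let $\alpha$ and $\kappa$ be arity zero variables of degrees $0$ and $-1$.

For $\rmP$ in $\Mult$, the operad $\Tw(\rmP)$ is $\rmP[[\alpha]]$, with structure map $\ell_n\mapsto\ell_n^\alpha$ for $n\geq2$ and differential
\begin{equation}\label{eq:dTw}
d_\Tw\nu=d_\rmP\nu+[\ell_1^\alpha,\nu]\quad(\nu\in\rmP),\qquad
d_\Tw\alpha=-\ell_0^\alpha+[\ell_1^\alpha,\alpha].
\end{equation}
Here $\ell_0^\alpha$ and $\ell_1^\alpha$ are given by \eqref{eq:taylor} with $\ell_0$ and $\ell_1$ read as zero. Thus $d_\Tw\alpha$ and $\ell_1^\alpha-\ell_2\{\alpha\}$ have weight at least two.

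For $\rmQ$ in $\cMult$, the operad $\cTw(\rmQ)$ is $\rmQ[[\alpha]][\kappa]\subset\rmQ[[\alpha,\kappa]]$, with differential $d=d_\rmQ+\kappa\partial_\alpha$ and structure map $\ell_0\mapsto\kappa+\ell_0^\alpha$, $\ell_n\mapsto\ell_n^\alpha$ for $n\geq1$.

In both cases the counit sets the variables to zero. The comultiplication $\Delta$ substitutes $v+v'$ for each variable $v$, where $v'$ is the copy adjoined by the outer functor. That these formulas define comonads is the setting of the two theorems; see \cite{DW}, \cite[Ch.~5]{DSV}, and \cite[Sec.~2]{LPS2}. We will use in particular that $\Delta:\Tw(\rmP)\to\Tw\Tw(\rmP)$ commutes with the differentials. This follows from \eqref{eq:dTw} and the binomial identities
\[
\ell_1^{\alpha+\alpha'}=\ell_1^\alpha+\lambda_1^{\alpha'},\qquad
\ell_0^{\alpha+\alpha'}=\ell_0^\alpha+\ell_1^\alpha\{\alpha'\}+\lambda_0^{\alpha'},
\]
where $\lambda_n=\ell_n^\alpha$, $n\geq 2$, are the $\Linf$ operations of $\Tw(\rmP)$.

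\subsection{Coactions are exponentials}

Let $V'$ be a second copy of $V$. Given a map $\varphi:\rmR\to\rmR[[V]]$, we write $\varphi'$ for the same map with $V'$ in place of $V$, and $\varphi_k$ for its weight $k$ component.

\begin{definition}
A \emph{coaction} is a graded morphism $\rho:\rmR\to\rmR[[V]]$ such that $\rho_0=\id$ and
\begin{equation}\label{eq:coaction}
\Delta\rho=\rho\rho':\rmR\longrightarrow\rmR[[V,V']].
\end{equation}
A derivation $\theta:\rmR\to\rmR[V]$ of degree zero with values in weight one is \emph{flat} if $[\theta,\theta']=0$ on $\rmR[V,V']$.
\end{definition}

These conditions on $\rho$ are the counit and coassociativity axioms. So a coalgebra structure for $\Tw$, respectively $\cTw$, is a coaction with $V=\{\alpha\}$, respectively $V=\{\alpha,\kappa\}$, which takes values in the relevant operad and respects the differentials and the structure maps.

\begin{lemma}\label{lem:exp}
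The assignments $\theta\mapsto e^\theta$ and $\rho\mapsto\rho_1$ are inverse bijections between flat derivations and coactions. A graded morphism intertwines two coactions if and only if it intertwines the corresponding derivations.
\end{lemma}

\begin{proof}
Let $\theta$ be flat. It raises weight, so $e^\theta$ converges, and it is a morphism by the Leibniz rule. Since $\theta$ is linear in $V$, we have $\Delta\theta=(\theta+\theta')\Delta$. Hence on $\rmR$ we get $\Delta e^\theta=e^{\theta+\theta'}=e^\theta e^{\theta'}$.

Conversely, let $\rho$ be a coaction. Then $\theta:=\rho_1$ is a derivation. The part of $\rho\rho'$ which is linear in both $V$ and $V'$ is $\theta\theta'$. Since $\Delta\rho$ is symmetric in $V$ and $V'$, we get $\theta\theta'=\theta'\theta$. Next, set $V'=V$ in \eqref{eq:coaction}. In weight $k\geq2$ this gives
\[
2^k\rho_k=2\rho_k+(\text{an expression in }\rho_1,\dots,\rho_{k-1}).
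\]
So a coaction is determined by $\rho_1$, and $\rho=e^\theta$. The last assertion follows by exponentiating in one direction and taking weight one parts in the other.
\end{proof}

\section{Slices and the proof of Theorem \ref{thm:cTw}}\label{sec:cTw}

The suboperad $\rmQ_0$ will be recovered from a coalgebra structure as an operad of invariants.

\begin{lemma}\label{lem:slice}
Let $\sigma:\rmR\to\rmR[\kappa]$ be a coaction with polynomial values, and suppose that $t\in\rmR(0)$, of degree $-1$, satisfies $\sigma t=t+\kappa$. Put $\rmR_0:=\{\nu:\sigma\nu=\nu\}$. Then the morphism $\phi:\rmR_0[\kappa]\to\rmR$ sending $\kappa$ to $t$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\sigma_x\nu$ for the result of substituting $x$ for $\kappa$ in $\sigma\nu$, so that $\sigma\sigma'\nu=\sigma_{\kappa+\kappa'}\nu$. Let $\pi:=\sigma_{-t}:\rmR\to\rmR$. Then $\sigma\pi\nu$ is obtained from $\sigma\sigma'\nu$ by substituting $\kappa'=-\sigma t=-t-\kappa$, so it equals $\pi\nu$. Thus $\pi$ is a morphism $\rmR\to\rmR_0$. It fixes $\rmR_0$ and kills $t$.

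Let $\psi:\rmR\to\rmR_0[\kappa]$ be $\sigma$ followed by $\pi$ on coefficients. Then $\psi\phi$ fixes $\rmR_0$ and $\kappa$, so it is the identity. Finally, $\phi\psi\nu$ is obtained from $\sigma\sigma'\nu$ by substituting $\kappa=-t$ and $\kappa'=t$, so it equals $\sigma_0\nu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cTw}]
\emph{From a curved twisting structure to a coalgebra.}
Let $(\rmQ,\rmQ_0)$ be in $\Curv$. On $\rmQ[\alpha,\kappa]=\rmQ_0[\ell_0,\alpha,\kappa]$ consider the derivations
\[
h:=\alpha\partial_{\ell_0},\qquad\theta:=[d,h].
\]
Then $\theta$ has degree zero, raises weight by one, kills $\alpha$ and $\kappa$, and commutes with $d$. For $\nu\in\rmQ_0$ we have $\theta\nu=hd_\rmQ\nu$, which lies in $\rmQ_0[\alpha]$ because $d_\rmQ\nu$ has degree at most one in $\ell_0$. By \eqref{eq:cL},
\begin{equation}\label{eq:theta}
\theta\ell_0=\kappa+\ell_1\{\alpha\},\qquad\theta\ell_n=\ell_{n+1}\{\alpha\}\quad(n\geq1).
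\end{equation}
Now adjoin $\alpha'$ and $\kappa'=d\alpha'$. The derivation $[\theta,h']$ vanishes on $\rmQ_0$, on $\ell_0$, and on the four variables, because none of $\theta\rmQ_0$, $\theta\ell_0$ involves $\ell_0$ and $\theta\alpha'=0$. Hence
\[
[\theta,\theta']=[\theta,[d,h']]=[d,[\theta,h']]=0.
\]
By Lemma~\ref{lem:exp}, $\rho:=e^\theta$ is a coaction. It commutes with $d$ because $\theta$ does, and it respects the structure maps by \eqref{eq:theta} and \eqref{eq:taylor}. It sends $\rmQ_0$ into $\rmQ_0[[\alpha]]$ and $\ell_0$ to $\kappa+\ell_0^\alpha$, so it takes values in $\cTw(\rmQ)$. Thus $\rho$ is a coalgebra structure.

Setting $\alpha=0$ in $\rho$ gives the substitution $\ell_0\mapsto\ell_0+\kappa$ on $\rmQ_0[\ell_0]$. Its invariants are exactly $\rmQ_0$, as one sees by putting $\kappa=-\ell_0$.

\smallskip
\emph{From a coalgebra to a curved twisting structure.}
Let $\rho$ be any coalgebra structure on $\rmQ$, and write $\rho=e^\theta$ by Lemma~\ref{lem:exp}. Setting $\alpha=0$ gives a coaction $\sigma:\rmQ\to\rmQ[\kappa]$ with $\sigma\ell_0=\ell_0+\kappa$ and $\sigma\ell_n=\ell_n$ for $n\geq1$. Let $\rmQ_0$ be its invariants. By Lemma~\ref{lem:slice} we have $\rmQ=\rmQ_0[\ell_0]$, and $\sigma$ is the substitution $\ell_0\mapsto\ell_0+\kappa$.

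Let $\nu\in\rmQ_0$. Setting $\alpha'=\kappa=0$ in $\Delta\rho\nu=\rho\rho'\nu$ shows that $\rho\nu$ does not involve $\kappa$. Setting $\alpha=0$ in $\rho d_\rmQ\nu=d\rho\nu$ therefore gives
\begin{equation}\label{eq:sigma-d}
\sigma(d_\rmQ\nu)=d_\rmQ\nu+\kappa\partial_\alpha(\theta\nu).
\end{equation}
The right side has degree at most one in $\kappa$. Putting $\ell_0=0$, we see that $d_\rmQ\nu$ has degree at most one in $\ell_0$. So $(\rmQ,\rmQ_0)$ is in $\Curv$.

The part of \eqref{eq:sigma-d} linear in $\kappa$ reads $\kappa\partial_{\ell_0}(d_\rmQ\nu)=\kappa\partial_\alpha(\theta\nu)$. Applying $\alpha\partial_\kappa$ gives $hd_\rmQ\nu=\theta\nu$. Also $\theta\ell_0=\kappa+\ell_1\{\alpha\}$, since $\rho\ell_0=\kappa+\ell_0^\alpha$. Thus $\theta=[d,h]$, and the two constructions are inverse to each other.

\smallskip
\emph{Morphisms.}
A morphism of coalgebras intertwines the maps $\sigma$, so it preserves their invariants. A morphism in $\Curv$ intertwines $d$ and $h$, hence $\theta$ and $e^\theta$. So $\Curv$ is isomorphic, over $\cMult$, to the category of $\cTw$-coalgebras.
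\end{proof}

\begin{remark}
One could complete in $\alpha$ after adjoining $\kappa$, allowing series of unbounded degree in $\kappa$. This gives the same coalgebras: the second step only needs $\sigma$ to be polynomial, and the first then shows that $\rho$ takes values in $\rmQ[[\alpha]][\kappa]$.
\end{remark}

\section{Twisting derivations and the proof of Theorem \ref{thm:Tw}}\label{sec:Tw}

We show that $\Tw$-coalgebras and twisting structures are both described by the following data.

\begin{definition}
Let $\rmP$ be in $\Mult$. A \emph{twisting derivation} is a degree zero derivation $D:\rmP\to\rmP[\alpha]$, linear in $\alpha$, such that
\begin{enumerate}
\item[(T1)] $[D,D']=0$;
\item[(T2)] $D\ell_n=\ell_{n+1}\{\alpha\}$ for $n\geq2$;
\item[(T3)] $Dd_\rmP\nu-d_\rmP D\nu=[\ell_2\{\alpha\},\nu]$ for $\nu\in\rmP$.
\end{enumerate}
A morphism of pairs $(\rmP,D)$ is a morphism in $\Mult$ intertwining the derivations.
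\end{definition}

\begin{prop}\label{prop:coalgebras}
The assignment $(\rmP,D)\mapsto(\rmP,e^D)$ is an isomorphism from the category of such pairs to the category of $\Tw$-coalgebras.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:exp}, the coactions on $\rmP$ are the maps $\rho=e^D$ with $D$ satisfying (T1), and the two notions of morphism agree. By \eqref{eq:taylor}, $\rho$ respects the structure maps if and only if (T2) holds. Assume this, and put
\[
E:=d_\Tw\rho-\rho d_\rmP:\rmP\longrightarrow\rmP[[\alpha]].
\]
By \eqref{eq:dTw} we have $E_0=0$, and the equation $E_1=0$ is (T3). It remains to show that $E_1=0$ implies $E=0$.

Let $d'$ be the differential of $\Tw(\rmP)=\rmP[[\alpha']]$, and $d''$ that of $\Tw\Tw(\rmP)=\rmP[[\alpha,\alpha']]$. Then
\[
F:=d''\rho-\rho d':\rmP[[\alpha']]\longrightarrow\rmP[[\alpha,\alpha']]
\]
is a derivation along $\rho$. Since $\rho$ respects the structure maps, it carries the twisting terms \eqref{eq:dTw} of $d'$ to those of $d''$. So $F$ equals $E$ on $\rmP$ and kills $\alpha'$. Since $\Delta$ commutes with the differentials,
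\[
\Delta E=d''\rho\rho'-\rho\rho'd_\rmP=F\rho'+\rho E'.
\]
Suppose that $k\geq2$ and $E_j=0$ for $j<k$. Then $F$ raises weight by at least $k$, so the weight $k$ part of this identity is $\Delta E_k=E_k+E_k'$. Setting $\alpha'=\alpha$ gives $2^kE_k=2E_k$. Hence $E_k=0$.
\end{proof}

Now let $\rmP$ be in $\Mult$, and let $D:\rmP\to\rmP[\alpha]$ be any degree zero derivation which is linear in $\alpha$. Put $s:=\ell_0\partial_\alpha$ and $\Theta:=sD:\rmP\to\rmP[\ell_0]$. Define a derivation $\delta$ of $\rmP[\ell_0,\ell_1]$ by the formulas \eqref{eq:cL} on $\ell_0$ and $\ell_1$, and by
\begin{equation}\label{eq:delta}
\delta\nu:=d_\rmP\nu-[\ell_1,\nu]+\Theta\nu\qquad(\nu\in\rmP).
\end{equation}

\begin{prop}\label{prop:structures}
The operad $(\rmP[\ell_0,\ell_1],\delta)$, with the suboperad $\rmP$, is a twisting structure if and only if $D$ is a twisting derivation. This defines an equivalence, over $\Mult$, from the category of pairs $(\rmP,D)$ to $\Twist$.
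\end{prop}

\begin{proof}
We must determine when the evident map from $\cLinf$ intertwines $d$ with $\delta$, and when $\delta^2=0$. As $s(\ell_{n+1}\{\alpha\})=-\ell_{n+1}\{\ell_0\}$ and $s$ is injective on elements linear in $\alpha$, comparing \eqref{eq:delta} with \eqref{eq:cL} shows that the first condition is (T2). Assume it. Then the derivation $\delta^2$ kills $\ell_0$ and $\ell_1$, so we need only compute it on $\rmP$.

The derivation $\nabla:=\delta+[\ell_1,-]$ kills $\ell_0$, so it restricts to $d_\rmP+\Theta$ on $\rmP[\ell_0]$. Moreover
\[
\nabla^2=\delta^2+[\delta\ell_1+\ell_1\circ_1\ell_1,-]=\delta^2-[\ell_2\{\ell_0\},-].
\]
Since $s$ anticommutes with $d_\rmP$, we obtain for $\nu\in\rmP$
\[
\delta^2\nu=s\big(Dd_\rmP\nu-d_\rmP D\nu-[\ell_2\{\alpha\},\nu]\big)+\Theta^2\nu.
\]
The two summands have degrees one and two in $\ell_0$. The first vanishes for all $\nu$ exactly when (T3) holds. For the second, put $h:=\alpha\partial_{\ell_0}$. Checking on generators, we have $[h,\Theta]=D$, $[h',\Theta]=D'$, and $[h',D]=0$. Therefore
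\[
h'h\,\Theta^2\nu=h'(D\Theta\nu-\Theta D\nu)=DD'\nu-D'D\nu.
\]
By \eqref{eq:euler}, $h'h$ is injective on elements of $\rmP[\ell_0]$ of degree two in $\ell_0$. So $\Theta^2=0$ exactly when (T1) holds. This proves the first assertion.

Let $(\rmQ,\rmQ_{0,0})$ be any twisting structure, and let $\rmP=\rmQ_{0,0}$ with the quotient differential. By definition, $d_\rmQ$ has the form \eqref{eq:delta} for a unique derivation $\Theta$ linear in $\ell_0$. By \eqref{eq:euler}, $\Theta=sD$ for a unique $D$, namely $D\nu=h\Theta\nu=hd_\rmQ\nu$. So our functor is essentially surjective. Finally, a morphism of twisting structures is the extension, fixing $\ell_0$ and $\ell_1$, of a graded morphism $f$ between the suboperads which preserves the $\ell_n$. By \eqref{eq:delta}, such an extension commutes with $\delta$ if and only if $f$ commutes with $d_\rmP$ and $D$. So the functor is fully faithful.
\end{proof}

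\begin{proof}[Proof of Theorem \ref{thm:Tw}]
Propositions~\ref{prop:coalgebras} and~\ref{prop:structures} give an equivalence, over $\Mult$, between $\Twist$ and the category of $\Tw$-coalgebras. It sends $(\rmQ,\rmQ_{0,0})$ to $(\rmQ_{0,0},e^D)$, with $D\nu=\alpha\partial_{\ell_0}(d_\rmQ\nu)$.
\end{proof}

\section{Right adjoints and examples}\label{sec:examples}

\subsection{The right adjoints}

These are the cofree coalgebra functors, transported along our equivalences. For the cofree coalgebra $\cTw(\rmQ)$, the coaction $\sigma$ is the substitution $\kappa\mapsto\kappa+\kappa'$, whose invariants are $\rmQ[[\alpha]]$. So the right adjoint in Theorem~\ref{thm:cTw} is $\rmQ\mapsto(\cTw(\rmQ),\rmQ[[\alpha]])$. This recovers the adjunction of \cite{LPS1} in characteristic zero. (The nonsymmetric adjunction is established there over $\mathbb{Z}$, which our argument does not cover.)

For the cofree coalgebra $\Tw(\rmP)$, the twisting derivation is $\alpha'\partial_\alpha$. So the right adjoint in Theorem~\ref{thm:Tw} sends $\rmP$ to $\Tw(\rmP)[\ell_0,\ell_1]$, with differential $d_\Tw-[\ell_1,-]+\ell_0\partial_\alpha$ on the suboperad $\Tw(\rmP)$.

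\subsection{The homotopy Lie and associative operads}

By \eqref{eq:cL}, the suboperad of $\cLinf$ generated by the $\ell_n$ with $n\geq2$ is a twisting structure. Its twisting derivation is $\ell_n\mapsto\ell_{n+1}\{\alpha\}$, whose exponential is \eqref{eq:twist}. By (T2), this is the only $\Tw$-coalgebra structure on $\Linf$. The same applies to the nonsymmetric operad $\Ainf$.

\subsection{Operads on which the bracket acts by derivations}

Suppose that $\ell_n=0$ in $\rmP$ for $n\geq3$. Then $D=0$ satisfies (T1) and (T2), and it satisfies (T3) exactly when $[\ell_2\{\alpha\},\nu]=0$ for all $\nu\in\rmP$. So the inclusion $\rmP\subset\Tw(\rmP)$ is a coalgebra structure if and only if bracketing with an element is a derivation of every operation. This recovers the criterion of \cite[Prop.~5.29]{DSV}, and with it the coalgebra structures on the Lie and Gerstenhaber operads found in \cite{DW}. The differential \eqref{eq:delta} with $D=0$ appears in \cite[Sec.~8.3]{LPS2}.

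\begin{thebibliography}{9}

\bibitem{CL}
J.~Chuang and A.~Lazarev, \emph{Combinatorics and formal geometry of the Maurer--Cartan equation}, Lett. Math. Phys. \textbf{103} (2013); arXiv:1205.5970.

\bibitem{DW}
V.~Dolgushev and T.~Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1207.2180.

\bibitem{DSV}
V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Maurer--Cartan methods in deformation theory: the twisting procedure}, Cambridge University Press, 2023; arXiv:2212.11323.

\bibitem{F}
G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, Encyclopaedia of Mathematical Sciences 136, Springer, 2006.

\bibitem{LPS1}
G.~Laplante-Anfossi, A.~Petr, and V.~Shende, \emph{A universal characterization of the curved homotopy Lie and associative operads}, arXiv:2412.14851.

\bibitem{LPS2}
G.~Laplante-Anfossi, A.~Petr, and V.~Shende, \emph{Operadic twisting as an adjunction}, arXiv:2510.02229.

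\bibitem{S}
M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, 1969.

\bibitem{W}
T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015).

\end{thebibliography}

\end{document}
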